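# Randomization-Based Inference for Average Treatment Effects with Crossed Unobserved Confounders: A Sharp Network Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Observational units often belong to two groups at once, as a job spell belongs to a worker and a firm. When both groups carry unobserved confounders, matching on one leaves the other unmatched. Existing design-based methods handle a single grouping or a constant effect. Fixed-effects logit methods need groups that grow, or many short cycles in the network linking the groups. Whether average effects can be estimated at the root-$N$ rate without these features has remained open. We weight units by their treatment probabilities given all group totals. Under a two-way logistic assignment model, this gives a confidence interval for the average effect in a matched sample. It is valid in finite samples, on every network, without an outcome model. Our main result identifies when its length is of order $N^{-1/2}$. For bounded group sizes and bounded group effects, this happens if a trimmed spectral radius of the network exceeds one. If the radius is below one, no conditionally valid interval attains that rate, even for a constant effect. For tree-like networks with groups of sizes $n_R$ and $n_C$ and treatment probability $\pi$, the threshold is $(n_R-1)(n_C-1)\pi(1-\pi)=1$.

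## 1 Introduction

Comparing units within a group removes every confounder that the group shares. In employer–employee, student–teacher and patient–hospital data, there are two groupings, both into small groups, and few units agree on both. Conditional inference for average effects is available for one grouping (Skinner and D'Arrigo, 2011; Arkhangelsky and Imbens, 2024). With two, one can condition on all group totals and test Fisher's sharp null (Rosenbaum, 1984; Besag and Clifford, 1989), but such tests come with no rate guarantee in sparse networks. Bias corrections for two-way logit models need growing groups (Fernández-Val and Weidner, 2016). Conditioning within small subnetworks (Charbonneau, 2017; Graham, 2017; Dano et al., 2025) needs short cycles, of which a sparse network may have none. Bonhomme and Dano (2024) derive moment restrictions for sparse networks and leave a general analysis of identification and estimation open.

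We resolve the design-based form of this problem, except in a critical boundary case. The starting point is the inverse post-matching probability weighting (IPPW) method of Zhu et al. (2023), which corrects an inexact match by using each unit's treatment probability given the matched-set totals. We apply it to two overlapping systems of matched sets. The sets are then dependent, so a new error analysis is needed. Theorem 1 gives a finite-sample interval for any network. Theorems 2 and 3 locate the threshold for root-$N$ inference over all networks of bounded degree. Above the threshold, the rate is attained even when every subnetwork of bounded size is uninformative. Table 1 compares the scope of these results with earlier work.

**Table 1.** Scope of some existing methods and of the proposed method.

| Method | Average effect, no outcome model | Crossed sets | Bounded set sizes | Root-$N$ rate without short cycles |
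|---|---|---|---|---|
| Rosenbaum (1984) | ✗ | ✓ | ✓ | ✗ |
| Fernández-Val & Weidner (2016) | ✗ | ✓ | ✗ | ✗ |
| Charbonneau (2017) | ✗ | ✓ | ✓ | ✗ |
| Zhu et al. (2023) | ✓ | ✗ | ✓ | – |
| Arkhangelsky & Imbens (2024) | ✓ | ✗ | ✓ | – |
| This work | ✓ | ✓ | ✓ | ✓ |

**Remark 1.** Other recent work fits the propensity model and accounts for its error (Su et al., 2023; Heng et al., 2026). The debiased weighting estimator of Su et al. allows about $N^{2/3}$ parameters without an outcome model. Here the number of parameters is proportional to $N$, and none can be estimated consistently. In exchange, our target is the effect in a matched sample, not in the whole population.

**Remark 2.** Linear two-way regression works in sparse networks when outcomes are additive in the two groupings (Verdier, 2020). We make no such assumption. A logistic propensity is not additive, so linear adjustment can leave a bias of constant order.

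## 2 Review: Post-Matching Probabilities for Disjoint Matched Sets

There are $N$ units. Unit $e$ belongs to one *row* $i(e)$ and one *column* $j(e)$, and several units may share both. We call rows and columns *matched sets* and write $n_v\ge1$ for the size of set $v$. The potential outcomes $Y_e(0),Y_e(1)$ are fixed, with $\tau_e=Y_e(1)-Y_e(0)$. We observe the treatment $Z_e\in\{0,1\}$ and the outcome $Y_e=Y_e(Z_e)$.

**Assumption 1** (Crossed Confounding). The $Z_e$ are independent, and $\pi_e=\mathrm{pr}(Z_e=1)$ satisfies $\operatorname{logit}\pi_e=\theta_{i(e)}+\theta_{j(e)}$.

**Assumption 2** (Bounded Outcomes). All potential outcomes lie in $[0,1]$.

The effects $\theta_v$ are unknown and may be related in any way to the memberships and the potential outcomes.

Suppose we match on rows only. Given that a row contains one treated unit, the probability $p_e$ that it is unit $e$ is proportional to the odds of $\pi_e$ (Pimentel and Huang, 2024). Zhu et al. (2023) use the contrast

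$$\frac{Z_eY_e}{p_e}-\frac{(1-Z_e)Y_e}{1-p_e},\tag{1}$$

which is conditionally unbiased for $\tau_e$, and base inference on independence across matched sets. In our setting, $p_e\propto\exp(\theta_{j(e)})$ within a row. These weights cannot be learned when columns are small.

## 3 Our Proposed Approach: Post-Matching Probabilities for Crossed Matched Sets

### 3.1 The estimator and its finite-sample confidence interval

Let $S_v=\sum_{e\in v}Z_e$, let $S=S(Z)$ collect all these totals, and let $\mathcal Z=\{z\in\{0,1\}^N:S(z)=S\}$. The probability of an assignment $z$ is proportional to $\exp\{\sum_v\theta_vS_v(z)\}$. Hence $Z$ is uniform on $\mathcal Z$ given $S$, and the post-matching probabilities $p_e=\mathrm{pr}(Z_e=1\mid S)$ are known. We write $Z'$ for a fresh uniform draw from $\mathcal Z$.

Some $p_e$ equal $0$ or $1$. We therefore multiply (1) by the overlap weight $p_e(1-p_e)$ of Li et al. (2018), which turns it into $(Z_e-p_e)Y_e$. Define

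$$D=\sum_e|Z_e-p_e|,\qquad \widehat\lambda=\frac2D\sum_e(Z_e-p_e)Y_e,\qquad \lambda=\frac1D\sum_e|Z_e-p_e|\,\tau_e .$$

The estimand $\lambda$ is an average of individual effects with observed, nonnegative weights. In the *Monte Carlo version*, $p$ is replaced throughout by the average of $M\ge1$ uniform draws from $\mathcal Z$.

The case $M=1$ has a simple meaning. Call a subsample *finely balanced* (Rosenbaum et al., 2007) if it has equally many treated and control units in every row and column. The map $z\mapsto\{e:z_e\ne Z_e\}$ is a bijection from $\mathcal Z$ to these subsamples. So $M=1$ picks a finely balanced subsample uniformly at random. Then $\lambda$ is its sample average treatment effect and $\widehat\lambda$ is its difference in means.

**Theorem 1** (Finite-Sample Validity). *Under Assumptions 1 and 2, for every network and every $\theta$, the interval*

$$CI=\widehat\lambda\pm\frac{\sqrt{2N\log(2/\alpha)}}{D}$$

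*contains $\lambda$ with probability at least $1-\alpha$. The same holds for the Monte Carlo version. If $D=0$, we set $\lambda=0$ and $CI=[-1,1]$.*

This coverage is over the full distribution of $Z$. We call an interval *conditionally valid* if it covers a constant effect with probability at least $1-\alpha$ given each value of $S$, for all constant-effect outcomes satisfying Assumption 2. The classical example, denoted $CI_c$, inverts the randomization test. It contains $\tau_0$ when both

$$\mathrm{pr}\{(Z'-Z)^\top(Y-\tau_0Z)\ge0\mid Z\}\quad\text{and}\quad\mathrm{pr}\{(Z'-Z)^\top(Y-\tau_0Z)\le0\mid Z\}$$

exceed $\alpha/2$.

We now consider a sequence of studies with $N\to\infty$, and let $H_N=E\log|\mathcal Z|$.

**Proposition 1.** *Under Assumptions 1 and 2, suppose that $\liminf H_N/N>0$. Then $CI$ has length $O_p(N^{-1/2})$, in both versions. If the effect is constant, so does $CI_c$.*

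### 3.2 The threshold for root-$N$ inference

Let $G$ be the bipartite multigraph whose vertices are the matched sets and whose edges are the units. Two parallel edges form a cycle of length two. Give edge $e$ the weight $w_e=\{\pi_e(1-\pi_e)\}^{1/2}$.

Each edge yields two directed *arcs*, which inherit its weight. Arc $b$ *follows* arc $a$ if $b$ starts where $a$ ends and uses a different edge. The weighted non-backtracking matrix has entries $B_{ab}=w_b\mathbf 1\{b\text{ follows }a\}$. Write $\rho(G)$ for its spectral radius.

A small dense part of the network can inflate $\rho(G)$ while containing few units. We therefore allow a set $F$ of edges to be trimmed:

$$\rho_N(\varepsilon,g)=\min\{\rho(G-F):\ |F|\le\varepsilon N,\ G-F\text{ has no cycle of length}\le g\},$$

with $\min\emptyset=\infty$. Define

$$\rho_-=\sup_{\varepsilon>0,\,g}\ \liminf_N\rho_N(\varepsilon,g),\qquad \rho_+=\sup_{\varepsilon>0,\,g}\ \limsup_N\rho_N(\varepsilon,g).$$

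By a diagonal argument, every sequence has a subsequence along which $\rho_-=\rho_+$. Networks with a linear number of edge-disjoint short cycles have $\rho_-=\infty$.

**Condition 1** (Bounded Matched Sets and Effects). There are constants $\Delta$ and $A$ such that $n_v\le\Delta$ and $|\theta_v|\le A$ for all $v$ and $N$.

The analyst does not need to know these constants.

**Theorem 2** (Root-$N$ Inference above the Threshold). *Under Assumptions 1 and 2 and Condition 1, if $\rho_->1$, then $\liminf H_N/N>0$. Consequently, the conclusions of Proposition 1 hold.*

The next criterion needs no eigenvalue computation.

**Proposition 2.** *The conclusion of Theorem 2 also holds if, in place of $\rho_->1$, all $n_v\ge2$ and*

$$\liminf_N\frac1N\sum_e\log\{(n_{i(e)}-1)(n_{j(e)}-1)\pi_e(1-\pi_e)\}>0 .$$

The elements of $\mathcal Z$ arise by switching treatment along cycles on which $Z$ alternates. In a general network these cycles are long and hard to construct. Our proof switches bounded-length *paths* instead, which changes a few totals. It then shows that the entropy gained from choosing the paths exceeds the entropy needed to describe those changes. No expansion, connectivity or randomness of $G$ is required.

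## 4 Limits of Inference below the Threshold

**Theorem 3** (Impossibility below the Threshold). *Under Assumption 1 and Condition 1, suppose that $\rho_+<1$.*

*(i) The largest finely balanced subsample has $o_p(N)$ units. In particular, $ED=o(N)$.*

*(ii) Let $\alpha<1/2$, and take any sequence of conditionally valid intervals. There are numbers $t_N$ with $\sqrt N\,t_N\to\infty$, and potential outcomes in $[0,1]$ with no treatment effect, for which the length is at least $t_N$ with probability at least $1-2\alpha-o(1)$.*

Thus, outside the critical case, root-$N$ conditional inference is possible exactly when the trimmed radius exceeds one. For regular networks the threshold is explicit, and it can bind for unconditional procedures too.

**Theorem 4** (Regular Networks). *Under Assumptions 1 and 2, let all rows have size $n_R\ge2$ and all columns size $n_C\ge3$. Let $\pi_e=\pi$ for all $e$, and put $\rho_0=\{(n_R-1)(n_C-1)\pi(1-\pi)\}^{1/2}$.*

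*(i) If $\rho_0>1$, the conclusions of Proposition 1 hold on every such sequence of networks.*

*(ii) If $\rho_0<1$ and the length of the shortest cycle diverges, the conclusions of Theorem 3 hold.*

*(iii) Let $\rho_0<1$. Form the network by pairing row slots with column slots uniformly at random, and discard the $o_p(N)$ units on cycles of length at most $\log\log N$. Take any nonrandomized interval that covers a constant effect with unconditional probability at least $1-\alpha$, for all $\theta$ and all constant-effect outcomes in $[0,1]$. If the potential outcomes lie in $[1/4,3/4]$, this interval contains $[-1/4,1/4]$ with probability tending to one.*

For example, suppose each worker holds two jobs and $\pi=1/2$. Six spells per firm give root-$N$ inference on every network. With four spells per firm, the network in part (iii) admits no consistent valid interval.

# Supplementary Material

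## Appendix A: Extension to Further Classifications

Suppose $\operatorname{logit}\pi_e=x_e^\top\theta$, where $x_e\in\mathbb Z^d$ and some linear combination of its coordinates is identically one. Take $S=\sum_ex_eZ_e$. The proofs in B.1 and B.2 are written in this generality, so Theorem 1 and Proposition 1 still hold.

Let $h$ be the binary entropy. Since $H_N$ is the entropy of $Z$ minus the entropy of $S$, counting the values of $S$ gives

$$H_N\ge\sum_eh(\pi_e)-\sum_{k=1}^d\log\Big(1+\sum_e|x_{ek}|\Big).$$

For $r$ crossed classifications with $d$ sets in total, the last sum is at most $d\log(1+rN/d)$. If all $\pi_e\in[\kappa,1-\kappa]$, root-$N$ inference therefore holds whenever $d\le cN$, with $c$ depending only on $r$ and $\kappa$. This bound is sufficient but not sharp.

## Appendix B: Technical Proofs

We write $P$ and $P_S$ for the probability mass functions of $Z$ and $S$.

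### B.1: Proof of Theorem 1

Let $\bar y_e=\{Y_e(0)+Y_e(1)\}/2$. We have $Y_e=\bar y_e+(Z_e-\frac12)\tau_e$ and $(Z_e-p_e)(Z_e-\frac12)=|Z_e-p_e|/2$. Hence

$$\widehat\lambda-\lambda=2R/D,\qquad R=\sum_e(Z_e-p_e)\bar y_e .$$

Define $t(z)=\sum_e(\bar y_e-\frac12)(z_e-\pi_e)$. All elements of $\mathcal Z$ treat the same number of units, so $R=E\{t(Z)-t(Z')\mid Z\}$. In the Monte Carlo version, $R$ is an average of $M$ such differences.

Both $Z$ and $Z'$ have marginal law $P$, and Hoeffding's lemma gives $Ee^{st(Z)}\le e^{s^2N/32}$. By the Jensen and Cauchy–Schwarz inequalities,

$$Ee^{sR}\le Ee^{s\{t(Z)-t(Z')\}}\le\{Ee^{2st(Z)}\,Ee^{-2st(Z')}\}^{1/2}\le e^{s^2N/8}.$$

Therefore

$$\mathrm{pr}(|R|\ge u\sqrt N)\le2e^{-2u^2}.\tag{S1}$$

Take $u^2=\log(2/\alpha)/2$. ∎

The same argument gives (S1) for $(Z-Z')^\top y$, for any fixed $y\in[0,1]^N$.

### B.2: Proof of Proposition 1

Since $P$ is constant on $\mathcal Z$, we have $\log|\mathcal Z|=\log P_S(S)-\log P(Z)$. The second term has variance $\sum_e\pi_e(1-\pi_e)(\operatorname{logit}\pi_e)^2\le N$.

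For the first term we use the Efron–Stein inequality (Boucheron et al., 2013, Theorem 3.1). It states that $\operatorname{var}f(Z)\le\sum_eE\{f(Z^{(e)})-f(Z)\}_+^2$, where $Z^{(e)}$ has coordinate $e$ independently resampled.

Resampling changes $S$ by $0$ or $\pm x_e$. Each ratio $P_S(S\pm x_e)/P_S(S)$ has mean at most one. By Markov's inequality, the positive part of its logarithm has second moment at most $\int_0^\infty2ue^{-u}du=2$. Thus $\operatorname{var}\log P_S(S)\le4N$, and $\operatorname{var}\log|\mathcal Z|\le9N$.

If $H_N\ge2c_1N$, Chebyshev's inequality gives $|\mathcal Z|\ge e^{c_1N}$ with probability tending to one. Choose $c\in(0,1/2)$ with $h(c)\le c_1/2$. A Hamming ball of radius $cN$ has at most $e^{c_1N/2}$ points. Hence $\mathrm{pr}(\|Z-Z'\|_1\ge cN)\to1$.

In both versions, $D$ is an average of the distances $\|Z-Z'\|_1$. So $D\ge cN/2$ with probability tending to one, which proves the claim for $CI$.

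For a constant effect $\tau$, put $y=Y(0)$. Then

$$(Z-Z')^\top(Y-\tau_0Z)=(Z-Z')^\top y+(\tau-\tau_0)\|Z-Z'\|_1/2 .$$

Let $\mathcal E$ be the event that $\|Z-Z'\|_1\ge cN$ and $|(Z-Z')^\top y|<u\sqrt N$. On $\mathcal E$, the display has the sign of $\tau-\tau_0$ whenever $|\tau-\tau_0|\ge2u/(c\sqrt N)$. All such $\tau_0$ are rejected if $\mathrm{pr}(\mathcal E^c\mid Z)\le\alpha/2$. By (S1) and Markov's inequality, this fails with probability at most $(4/\alpha)e^{-2u^2}+o(1)$. Let $u\to\infty$. ∎

### B.3: Orientations and short cycles

Orient edge $e$ from its row to its column if $Z_e=1$, and the other way if $Z_e=0$. A directed path or cycle is *open* if all its arcs agree with this orientation. Two assignments have the same totals exactly when the arcs on which they differ have equal in- and out-degree at every vertex.

Set $\varphi(v)=\theta_v$ for rows and $\varphi(v)=-\theta_v$ for columns. An arc from $x$ to $y$ is open with log-odds $\varphi(x)-\varphi(y)$. Write $w(\gamma)$ for the product of the weights along $\gamma$. By telescoping, a path $\gamma$ from $x$ to $y$ is open with probability

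$$q(\gamma)=w(\gamma)e^{\{\varphi(x)-\varphi(y)\}/2}.\tag{S2}$$

Reversing an open path multiplies $P(Z)$ by $e^{\varphi(y)-\varphi(x)}$. It changes $S$ only at $x$ and $y$, by $\pm1$ each. A directed cycle $C$ is open with probability $w(C)$, and reversing it preserves $S$. Under Condition 1, $\kappa\le w_e\le1/2$, where $\kappa=(1+e^{2A})^{-1}$.

**Lemma S1.** *Under Condition 1, suppose that $H_N=o(N)$. For each fixed $g$, some set of $o(N)$ edges meets every cycle of length at most $g$, and only $o(N)$ vertices lie on such cycles.*

*Proof.* Take a maximal family of edge-disjoint cycles of length at most $g$, and let $k$ be its size. Each is open with probability at least $\kappa^g$. Any subset of the open ones can be reversed, so $H_N\ge k\kappa^g\log2$ and $k=o(N)$. By maximality, the edges of the family meet every cycle of length at most $g$. Every vertex on such a cycle is within distance $g$ of these edges, and degrees are bounded. ∎

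### B.4: Statement and proof of Lemma S2

A *flow* is a function $f(a,b)\ge0$ on pairs of arcs with $b$ following $a$, such that $\sum_bf(a,b)=\sum_bf(b,a)$ for every $a$. Write $f(a)$ for this common sum and $|f|=\sum_af(a)$. With $0\log(\cdot/0)=0$, define

$$\Phi(f)=\sum_{a,b}f(a,b)\log\frac{w_bf(a)}{f(a,b)} .$$

**Lemma S2.** *Under Condition 1, suppose there are $\varepsilon,\delta>0$ such that, for all large $N$, some flow satisfies*

$$\max_af(a)\le1,\qquad|f|\ge\varepsilon N,\qquad\Phi(f)\ge\delta|f| .$$

*Then $\liminf H_N/N>0$.*

*Proof.* Suppose instead that $H_N=o(N)$ along a subsequence, and work along it.

**Step 1: A large family of good paths.** Let $(a_t)_{t\ge0}$ be the stationary Markov chain with marginal $f(a)/|f|$ and transitions $T(a,b)=f(a,b)/f(a)$. Put

$$X_t=\log\frac{w_{a_t}}{T(a_{t-1},a_t)},\qquad U_t=X_1+\dots+X_t,\qquad U_0=0 .$$

We have $EX_t\ge\delta$, $X_t\ge\log\kappa$ and $\mathrm{pr}(X_t>x)\le\Delta e^{-x}$. Along a further subsequence, the finite-dimensional distributions of $(X_t)$ converge to those of a stationary sequence. By uniform integrability, its mean is at least $\delta$.

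By Birkhoff's ergodic theorem, the averages of the limit sequence converge almost surely to a variable $\bar X$ with $E\bar X\ge\delta$. Thus $c_0=\mathrm{pr}(\bar X>\delta/2)$ is positive. Also $\max_{t\le L}|U_t-t\bar X|=o(L)$ almost surely in the limit.

Set $\eta=\delta/24$. For all large $L$, the event

$$U_L>\delta L/3,\qquad U_t-U_s>-\eta L\quad(0\le s\le t\le L)\tag{S3}$$

has probability above $c_0/2$ in the limit. It is an open event, so the same is true for all large $N$. We fix $L$, large enough in terms of $c_0,\varepsilon,\delta,A,\Delta$ for the inequalities below.

Give a walk $\sigma=(a_s,\dots,a_t)$ the mass $m(\sigma)=f(a_s)\prod_{r=s+1}^tT(a_{r-1},a_r)$. Stationarity gives two bounds for walks with $L+1$ arcs:

- those containing a given subwalk $\sigma$ have total mass at most $(L+1)m(\sigma)$;
- those visiting a given vertex have total mass at most $(L+2)\Delta$.

Call $\gamma=(a_0,\dots,a_L)$ *good* if $m(\gamma)>0$, it satisfies (S3), and none of its vertices lies on a cycle of length at most $2L+2$. By Lemma S1 and the second bound, good walks have total mass at least $c_0\varepsilon N/3$ for large $N$.

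A good walk is a self-avoiding path. Two good paths that meet do so in a single subpath, possibly a single vertex, since otherwise their union contains a cycle of length at most $2L+2$.

Let $C_1=e^A/\kappa$. By (S2) and $f(a)\le1$, every subpath $\sigma=(a_s,\dots,a_t)$ of a good path satisfies $m(\sigma)\le C_1q(\sigma)e^{-(U_t-U_s)}$. So (S3) gives

$$m(\gamma)/q(\gamma)\le C_1e^{-\delta L/3},\qquad m(\sigma)/q(\sigma)\le C_1e^{\eta L}.\tag{S4}$$

**Step 2: Selecting disjoint open paths.** Set $\zeta=e^{-2\eta L}$. Mark the good paths independently of each other and of $Z$, marking $\gamma$ with probability

$$\omega(\gamma)=\zeta m(\gamma)/q(\gamma)\le e^{-\delta L/3}.$$

A path is *active* if it is marked and open, which has probability $\zeta m(\gamma)$. It is *kept* if it is active and shares no vertex with another active path.

Condition on $\gamma$ being active, and let $\gamma'\ne\gamma$ be a good path meeting it. The conditional probability that $\gamma'$ is active is:

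- $\zeta m(\gamma')$, if they share only a vertex;
- $\zeta m(\gamma')/q(\sigma)$, if they share a subpath $\sigma$ in the same direction;
- zero, if they share an edge in opposite directions.

There are at most $(L+1)^2$ choices of $\sigma$. By the two mass bounds and (S4), the expected number of other active paths meeting $\gamma$ is at most

$$\zeta\{(L+2)^2\Delta+(L+1)^3C_1e^{\eta L}\}\le1/2 .$$

So $\gamma$ is kept with probability at least $\zeta m(\gamma)/2$. If $K$ is the number of kept paths, then

$$EK\ge c_0\varepsilon\zeta N/6.\tag{S5}$$

**Step 3: Reversing the kept paths.** Let $Z^*$ be the assignment obtained by reversing all kept paths. Let $S^*=S(Z^*)$ and $Q(z^*\mid z)=\mathrm{pr}(Z^*=z^*\mid Z=z)$.

The kept paths are the connected components of the difference between $Z$ and $Z^*$, so this pair determines them. All of them must have been marked. Hence

$$-\log Q(Z^*\mid Z)\ge\delta LK/3,\qquad\log\{P(Z^*)/P(Z)\}\ge-2AK.\tag{S6}$$

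Let $\nu$ be the product law on vertex-indexed vectors whose coordinates equal $1$, $-1$ and $0$ with probabilities $\zeta$, $\zeta$ and $1-2\zeta$. There are at most $2N$ vertices, and $S^*-S$ has exactly $2K$ nonzero entries, each $\pm1$. As $\zeta\le1/4$,

$$-\log\nu(S^*-S)\le4\eta LK+8\zeta N.\tag{S7}$$

**Step 4: The entropy comparison.** Summing first over $z^*$ given $Z$, and then over the values $s$ of $S$, gives

$$E\frac{P(Z^*)\,\nu(S^*-S)}{P_S(S)\,Q(Z^*\mid Z)}\le\sum_s\sum_{z^*}P(z^*)\,\nu\{S(z^*)-s\}\le1 .$$

Apply Jensen's inequality and use $H_N=E\log\{P_S(S)/P(Z)\}$:

$$H_N\ge E\log\frac{P(Z^*)}{P(Z)}-E\log Q(Z^*\mid Z)+E\log\nu(S^*-S).$$

By (S5)–(S7),

$$H_N\ge\Big(\frac{\delta L}6-2A-\frac{48}{c_0\varepsilon}\Big)EK\ge EK\ge\frac{c_0\varepsilon\zeta N}6 .$$

Since $L$ is fixed, this contradicts $H_N=o(N)$. ∎

### B.5: Proofs of Theorem 2 and Proposition 2

*Proof of Theorem 2.* Choose $\varepsilon,\delta>0$ and $g$ with $\rho_N(2\varepsilon,g)\ge e^\delta$ for all large $N$. Suppose $H_N=o(N)$ along a subsequence. By Lemma S1, we can delete $o(N)$ edges to obtain a network $G_0$ with no cycle of length at most $g$. For large $N$, every $F$ with $|F|\le\varepsilon N$ then has $\rho(G_0-F)\ge e^\delta$.

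Any subnetwork with spectral radius $\rho>0$ carries a nonzero flow with $\Phi(f)=|f|\log\rho$. To see this, take an irreducible diagonal block of its matrix $B$ with radius $\rho$. Let $\ell$ and $r$ be the left and right Perron vectors of the block, and set $f(a,b)=\ell_aB_{ab}r_b$ on it. Then $f$ is a flow with $f(a)=\rho\ell_ar_a$, and

$$\Phi(f)=\sum_{a,b}f(a,b)\log(\rho r_a/r_b)=|f|\log\rho .$$

Now start from $f=0$, and call an edge *full* if one of its arcs has $f(a)=1$. While at most $\varepsilon N$ edges are full, take the Perron flow on the non-full edges of $G_0$. Add its largest multiple that keeps every $f(a)\le1$.

Each step fills a new edge, so the procedure ends with $|f|\ge\varepsilon N$. The function $\Phi$ is positively homogeneous, and it is superadditive by the log-sum inequality. Hence $\Phi(f)\ge\delta|f|$. Lemma S2, applied along the subsequence, gives a contradiction. ∎

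*Proof of Proposition 2.* When $a$ ends at $v$ and $b$ follows $a$, set $f(a,b)=1/(n_v-1)$. This is a flow with $f(a)=1$, $|f|=2N$ and

$$\Phi(f)=\sum_e\log\{(n_{i(e)}-1)(n_{j(e)}-1)\pi_e(1-\pi_e)\}.$$

Apply Lemma S2. ∎

### B.6: Proof of Theorem 3

*Part (i).* A diagonal argument gives $\delta\in(0,1)$, edge sets $F$ with $|F|=o(N)$, and numbers $g\to\infty$ with the following properties. The network $G_0=G-F$ has no cycle of length at most $g$, and $\rho(G_0)\le1-\delta$.

Put $w'=(1+\delta)w\le1$. Let $B'$ be the non-backtracking matrix of $G_0$ with these weights. Its spectral radius is at most $1-\delta^2$. Summing over the cycles of $G_0$,

$$\sum_Cw'(C)\le\sum_{l>g}\operatorname{tr}(B'^{\,l})\le2N\sum_{l>g}(1-\delta^2)^l=o(N).$$

For a vertex set $V_0$, let $W(V_0)$ be the sum of $w'(\Gamma)$ over the edge sets $\Gamma\subset G_0$ whose odd-degree vertices are exactly $V_0$. If the $\sigma_v$ are independent uniform signs, expanding the product gives

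$$W(V_0)=E\Big\{\prod_{v\in V_0}\sigma_v\prod_{e\in G_0}(1+w'_e\sigma_{i(e)}\sigma_{j(e)})\Big\}\le W(\emptyset),$$

where the inequality holds because the second product is nonnegative.

Call an edge set *even* if all its degrees are even. Every even set is an edge-disjoint union of cycles, so $W(\emptyset)\le\prod_C\{1+w'(C)\}=e^{o(N)}$. Splitting an even set of $G$ into its parts in $F$ and in $G_0$ gives

$$\sum_{\Gamma\subset G\text{ even}}w'(\Gamma)\le2^{|F|}W(\emptyset)=e^{o(N)}.\tag{S8}$$

Fix $c>0$, and suppose some finely balanced subsample has at least $cN$ units. Its open arcs have equal in- and out-degree, at most $\Delta$, at each vertex. Add loops to make all these degrees equal to $\Delta$. By König's theorem, a $\Delta$-regular bipartite multigraph splits into $\Delta$ perfect matchings, so the arcs split into $\Delta$ permutations of the vertices. One permutation yields vertex-disjoint open cycles with at least $cN/\Delta$ edges in total.

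Such a family has an even edge set $\Gamma$. It contains at most $|F|+N/g=o(N)$ cycles, each with two possible directions. Each directed version is open with probability $w(\Gamma)$. By (S8), the probability that one exists is at most

$$2^{|F|+N/g}(1+\delta)^{-cN/\Delta}\sum_{\Gamma\text{ even}}w'(\Gamma)\to0 .$$

Finally, $D\le\max_{z\in\mathcal Z}\|z-Z\|_1\le N$, so $ED=o(N)$.

*Part (ii).* Denote the interval by $I(Z,Y)$, and set $t_N=\{N(1+ED)\}^{-1/4}/4$. By part (i), $\sqrt N\,t_N\to\infty$ and $t_N\sqrt{ED}\to0$.

Let the $\xi_e$ be i.i.d. and independent of $Z$. Take their density to be supported on $[1/4,3/4]$, with a square root that is continuously differentiable on $\mathbb R$. The squared Hellinger distance between $\xi_e$ and $\xi_e+u$ is then at most $C^2u^2$ for a constant $C$. By subadditivity over coordinates, the total variation distance between $\xi$ and $\xi+u$ is at most $C\|u\|_2$ for $u\in\mathbb R^N$.

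For each value $s$ of $S$, consider the potential outcomes

$$Y_e(0)=\xi_e-t_Np_e(s),\qquad Y_e(1)=Y_e(0)+t_N .$$

They lie in $[0,1]$ and have constant effect $t_N$. Apply conditional validity at $s$, and average over $s$ and $\xi$:

$$\mathrm{pr}[t_N\in I\{Z,\xi+t_N(Z-p)\}]\ge1-\alpha .$$

Because $\|Z-p\|_2^2\le D$, replacing the outcome vector by $\xi$ changes this probability by at most $Ct_N\sqrt{ED}=o(1)$.

Validity for $Y(0)=Y(1)=\xi$ also gives $\mathrm{pr}\{0\in I(Z,\xi)\}\ge1-\alpha$. Hence $I(Z,\xi)$ contains both $0$ and $t_N$ with probability at least $1-2\alpha-o(1)$. Some fixed value of $\xi$ attains at least this average. ∎

### B.7: Proof of Theorem 4

Condition 1 holds with $\theta_v=\frac12\operatorname{logit}\pi$. Part (i) follows from Proposition 2. Every row sum of $B^2$ equals $\rho_0^2$, so $\rho(G)=\rho_0$. Part (ii) then follows from Theorem 3.

For part (iii), let $b=(n_R-1)(n_C-1)$. Count the choices of rows, columns and slots for a cycle of length $2k$. The expected number of such cycles is zero if there are fewer than $k$ rows or columns, and otherwise equals

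$$\frac{b^k}{2k}\prod_{l=0}^{k-1}\frac{(N-ln_R)(N-ln_C)}{(N-2l)(N-2l-1)}\le\frac{b^k}k .$$

The inequality holds because the factor with $l=0$ is at most two and all others are at most one. So the expected number of discarded units is $o(N)$. The probability that any remaining cycle is open is at most $\sum_{2k>\log\log N}2\rho_0^{2k}/k\to0$.

Suppose the observed assignment $z$ has no open cycle. Choose $\varphi$ strictly decreasing along all open arcs. Under the effects corresponding to $u\varphi$, we have $\mathrm{pr}(Z=z)\to1$ as $u\to\infty$.

Let $y\in[1/4,3/4]^N$ be the observed outcomes, and let $|\tau|\le1/4$. The potential outcomes $Y(0)=y-\tau z$ and $Y(1)=Y(0)+\tau$ lie in $[0,1]$ and reproduce $y$ at $z$. If the interval computed from $(z,y)$ omitted $\tau$, its coverage under these outcomes would tend to zero as $u\to\infty$. This contradicts validity. ∎

## Appendix C: Additional Remarks

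**Remark S1** (Computation). Sampling from $\mathcal Z$ reduces to sampling a bipartite perfect matching by Tutte's construction. Replace each unit by two adjacent nodes, one for its row and one for its column. Create $S_v$ copies of each set $v$, and join them to that set's unit nodes. Each element of $\mathcal Z$ corresponds to exactly $\prod_vS_v!$ perfect matchings.

Jerrum et al. (2004) sample a bipartite perfect matching within total variation $\epsilon$ of uniform, in time polynomial in the graph size and $\log(1/\epsilon)$. This costs at most $M\epsilon$ in coverage. Moreover, the proof of Theorem 1 uses only that $Z'\in\mathcal Z$ has marginal law $P$. Any Markov chain that preserves the uniform law on $\mathcal Z$ can thus be started at $Z$ and run for any fixed number of steps. Slow mixing affects the length of $CI$ but not its coverage.

**Remark S2** (Origins of the Arguments). The Perron flow is Parry's (1964) maximal-entropy chain. The geometric mean in Proposition 2 is that of Alon et al. (2002), with weights added. The non-backtracking radius is a known bound for percolation thresholds (Hamilton and Pryadko, 2014; Karrer et al., 2014), and the overlap calculation in Step 2 follows the second-moment method on trees (Lyons, 1990). The sign expansion in B.6 is the classical high-temperature expansion of the Ising model.

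The link between directed cycles and the existence of logit estimates goes back to Ford (1957); see Zhang (2026) for recent separability thresholds. The closest phase transition known to us is for planted matchings (Semerjian et al., 2020; Ding et al., 2023). It is also governed by alternating cycles, but it is proved for a specific random model. The path-reversal entropy comparison and the bound (S8) are what allow us to treat arbitrary networks.

## Appendix D: Concluding Remark

Conditioning on two systems of matched-set totals permits root-$N$ inference for average effects when all sets are small, provided the network lies above an explicit spectral threshold. The results have four limits. The critical case of radius one is unresolved. The sharp threshold is proved for two classifications with no further covariates. On general networks the lower bound concerns conditionally valid intervals, and we extend it to unconditional intervals only for the networks in Theorem 4(iii). Finally, $CI$ uses a known outcome range and is conservative in its constant.

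## References

Alon, N., Hoory, S., and Linial, N. (2002). The Moore bound for irregular graphs. *Graphs and Combinatorics*, 18.

Arkhangelsky, D. and Imbens, G. (2024). Fixed effects and the generalized Mundlak estimator. *Review of Economic Studies*, 91.

Besag, J. and Clifford, P. (1989). Generalized Monte Carlo significance tests. *Biometrika*, 76.

Bonhomme, S. and Dano, K. (2024). Functional differencing in networks. *Revue Économique*; arXiv:2307.11484.

Boucheron, S., Lugosi, G., and Massart, P. (2013). *Concentration Inequalities*. Oxford University Press.

Charbonneau, K. (2017). Multiple fixed effects in binary response panel data models. *Econometrics Journal*, 20.

Dano, K., Honoré, B., and Weidner, M. (2025). Binary choice logit models with general fixed effects for panel and network data. arXiv:2508.11556.

Ding, J., Wu, Y., Xu, J., and Yang, D. (2023). The planted matching problem: sharp threshold and infinite-order phase transition. *Probability Theory and Related Fields*, 187.

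Fernández-Val, I. and Weidner, M. (2016). Individual and time effects in nonlinear panel models with large $N$, $T$. *Journal of Econometrics*, 192.

Ford, L. (1957). Solution of a ranking problem from binary comparisons. *American Mathematical Monthly*, 64.

Graham, B. (2017). An econometric model of network formation with degree heterogeneity. *Econometrica*, 85.

Hamilton, K. and Pryadko, L. (2014). Tight lower bound for percolation threshold on an infinite graph. *Physical Review Letters*, 113.

Heng, S., Shen, Y., and Guo, Z. (2026). Propensity score propagation: a general framework for design-based inference with unknown propensity scores. arXiv:2601.13150.

Jerrum, M., Sinclair, A., and Vigoda, E. (2004). A polynomial-time approximation algorithm for the permanent of a matrix with nonnegative entries. *Journal of the ACM*, 51.

Karrer, B., Newman, M., and Zdeborová, L. (2014). Percolation on sparse networks. *Physical Review Letters*, 113.

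Li, F., Morgan, K., and Zaslavsky, A. (2018). Balancing covariates via propensity score weighting. *JASA*, 113.

Lyons, R. (1990). Random walks and percolation on trees. *Annals of Probability*, 18.

Parry, W. (1964). Intrinsic Markov chains. *Transactions of the AMS*, 112.

Pimentel, S. and Huang, Y. (2024). Covariate-adaptive randomization inference in matched designs. *JRSSB*, 86.

Rosenbaum, P. (1984). Conditional permutation tests and the propensity score in observational studies. *JASA*, 79.

Rosenbaum, P., Ross, R., and Silber, J. (2007). Minimum distance matched sampling with fine balance in an observational study of treatment for ovarian cancer. *JASA*, 102.

Semerjian, G., Sicuro, G., and Zdeborová, L. (2020). Recovery thresholds in the sparse planted matching problem. *Physical Review E*, 102.

Skinner, C. and D'Arrigo, J. (2011). Inverse probability weighting for clustered nonresponse. *Biometrika*, 98.

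Su, F., Mou, W., Ding, P., and Wainwright, M. (2023). When is the estimated propensity score better? High-dimensional analysis and bias correction. arXiv:2303.17102.

Verdier, V. (2020). Estimation and inference for linear models with two-way fixed effects and sparsely matched data. *Review of Economics and Statistics*, 102.

Zhang, Y. (2026). Interpolation and separability thresholds of Bradley–Terry regression on comparison graphs. arXiv:2612.03258.

Zhu, J., Zhang, J., Guo, Z., and Heng, S. (2023). Randomization-based inference for average treatment effects in inexactly matched observational studies. arXiv preprint.
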